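\documentclass[reqno]{amsart}
\usepackage[hmargin=31mm,top=25mm,bottom=25mm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\herdisc}{herdisc}

\begin{document}
\title{The Erd\H{o}s discrepancy problem on arbitrary sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11K38. Secondary: 11N37, 11M26.}
\keywords{Hereditary discrepancy; Homogeneous arithmetic progressions; Probabilistic Number Theory; Riemann Hypothesis}

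\begin{abstract}
Let $H(N)$ be the least number such that every subset of $\{1,\dots,N\}$ has a $\pm1$ coloring whose sums along all homogeneous arithmetic progressions are at most $H(N)$ in absolute value. It is known that $\log H(N)$ lies between two constant multiples of $\log N/\log\log N$. We determine $H(N)$ itself, up to a power of $\log N$, in terms of an Euler product. In particular, $H(N)=2^{(1/2+o(1))\log N/\log\log N}$. The lower bound is obtained from a random integer whose prime factors are independent and suitably biased. We also show that a square root error term in the corresponding formula for sets of squarefree integers is equivalent to the Riemann Hypothesis.
\end{abstract}
\maketitle

\section{Introduction.}
A homogeneous arithmetic progression is a set of the form $\{d,2d,\dots,md\}$. The \textit{discrepancy} of a finite set $A\subset\NN$ with respect to these progressions is
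$$\disc(A):=\min_{f:A\to\{-1,1\}}\ \max_{d,x\in\NN}\ \bigg|\sum_{\substack{n\in A,\ n\leq x\\ d|n}}f(n)\bigg|.$$
For real $N\geq1$, the \textit{hereditary discrepancy} $H(N)$ is the maximum of $\disc(A)$ over all $A\subset\NN\cap[1,N]$. We also write $H_\infty(N)$ for $H(N)$, and $H_1(N)$ for the same maximum taken over sets of squarefree integers.

Erd\H{o}s \cite{erdos} asked whether $\disc(\{1,\dots,N\})$ is unbounded, and T. Tao \cite{tao} proved that it is. A modified Dirichlet character shows that this quantity is $O(\log N)$, see \cite{bcc}. On an arbitrary set $A$ characters are of no help, and the size of $H(N)$ was taken up in the Polymath5 project, where N. Alon and G. Kalai obtained $H(N)\leq N^{O(1/\log\log N)}$ (see the account in \cite{nt}). A. Nikolov and K. Talwar \cite{nt} proved a lower bound of the same shape, by embedding the system of subcubes of the Boolean cube into the system of progressions. The discrepancy of subcubes was later computed by J. Matou\v{s}ek, Nikolov and Talwar \cite{mnt}, by means of the factorization norm $\gamma_2$. These results, together with the maximal order of the divisor function $\tau$, give
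\begin{equation}\label{known}
\log\frac{2}{\sqrt3}+o(1)\leq \frac{\log H(N)\,\log\log N}{\log N}\leq\frac{\log2}{2}+o(1).
\end{equation}
The two constants are $0.1438\ldots$ and $0.3465\ldots$, so the two bounds for $H(N)$ differ by more than a squaring.

Our purpose is to close this gap. The right constant is the upper one:
\begin{theorem}\label{asymptotic} As $N\to\infty$,
$$\log H(N)=\frac{\log 2}{2}\cdot\frac{\log N}{\log\log N+\log\log\log N-\log(2e\log2)+o(1)}.$$
The same formula holds for $H_1(N)$.
\end{theorem}
By a theorem of S. Ramanujan \cite{ramanujan}, $\max_{n\leq N}\log\tau(n)=\log2\cdot\log N/(\log\log N-1+o(1))$. Hence
$$\frac{H(N)^2}{\max_{n\leq N}\tau(n)}=\exp\bigg(-(\log2+o(1))\frac{\log N\,\log\log\log N}{(\log\log N)^2}\bigg),$$
so the square root of the divisor bound gives the correct constant in (\ref{known}) and is nevertheless far from the true size of $H(N)$.

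To describe the true size, let $0<x<1$ and let $J\geq0$ be an integer. Define $G_J(x)$ as the least $G$ for which there are vectors $u_0,\dots,u_J,v_0,\dots,v_J$ in a Euclidean space with
\begin{equation}\label{local}
\langle u_i,v_j\rangle=\ind_{[i\leq j]},\qquad \|u_i\|\leq1,\qquad x^j\|v_j\|^2\leq G\qquad(0\leq i,j\leq J),
\end{equation}
and put $G_\infty(x):=\sup_JG_J(x)$. We show in Lemma \ref{values} that this supremum is attained, that $G_1(x)=G_\infty(x)=1$ for $x\leq1/2$, and that $G_1(x)=4x^2/(4x-1)$ for $x\geq1/2$. For $k\in\{1,\infty\}$ let
$$E_k(N):=\inf_{\sigma>0}\ N^\sigma\prod_pG_k(p^{-\sigma}).$$
Only the primes $p<2^{1/\sigma}$ contribute to the product. Theorem \ref{asymptotic} is a consequence of our main result:
\begin{theorem}\label{euler} For $k\in\{1,\infty\}$ and $N\geq3$,
$$E_k(N)^{1/2}(\log N)^{-5/4}\ll H_k(N)\ll E_k(N)^{1/2}(\log N)^{3/2}.$$
\end{theorem}
A single infinite set attains this order for all $N$ at once, up to one more logarithm (see Proposition \ref{infinite}).

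We pass from discrepancy to $\gamma_2$ by the inequalities of \cite{mnt}, and we use the duality for $\gamma_2$ and its behavior under tensor products, as in \cite{lss,mnt}. The divisibility relation on $[1,N]$ is not a tensor product, because of the constraint $n\leq N$. We replace the constraint by the weight $n^{-\sigma}$, as Ramanujan did for the divisor function. The dual problem then produces a random integer with independent prime exponents, and the Berry--Esseen Theorem shows that little was lost in the replacement. This last step is the tilting argument familiar from large deviations.

Theorem \ref{euler} is precise enough to detect the zeros of the Riemann zeta function. Replacing the primes by their density, define
$$\Phi(L):=\inf_{\sigma>0}\bigg(\sigma L+\int_2^\infty\log G_1(t^{-\sigma})\frac{dt}{\log t}\bigg).$$
\begin{theorem}\label{riemann} Let $1/2\leq\vartheta<1$. Then $\zeta(s)\neq0$ for $Re(s)>\vartheta$ if and only if, for every $\epsilon>0$,
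\begin{equation}\label{criterion}
\log H_1(N)=\tfrac12\Phi(\log N)+O\big((\log N)^{\vartheta+\epsilon}\big)\qquad(N\geq3).
\end{equation}
In particular, the Riemann Hypothesis is equivalent to $(\ref{criterion})$ with $\vartheta=1/2$. If $\vartheta\geq7/10$, then $H_1$ may be replaced by $H$.
\end{theorem}
For a criterion in the same spirit involving the maximal order of $\tau$, see \cite{nicolas}.

\bigskip

Section \ref{prelim} collects the tools that we quote and reduces the problem to the divisibility matrix. Section \ref{factors} studies the functions $G_J$ and the random variables attached to them. The three theorems are proved in Section \ref{proofs}, and Section \ref{remarks} deals with infinite sets. A Tauberian lemma is left to the Appendix.

\section{Preliminaries.}\label{prelim}
\noindent\textit{Notations from Number Theory.} The letter $p$ is reserved for primes, and $L:=\log N$. We put $\NN_\infty:=\NN$, and $\NN_1$ is the set of squarefree integers. Implied constants may depend on $\epsilon$ and $\vartheta$ and are otherwise absolute. For each fixed $m\in\NN$, the Prime Number Theorem and partial summation give
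\begin{equation}\label{pnt}
\sum_{p\leq y}\log^m\frac yp\sim\int_2^y\log^m\frac yt\,\frac{dt}{\log t}\sim m!\,\frac{y}{\log y}\qquad(y\to\infty).
\end{equation}

\noindent\textit{Notations from Probability Theory.} We write $\EE$ and $\VV$ for mean and variance. Let $Y=\sum_pY_p$ be a finite sum of independent real random variables with $V=\VV Y>0$. The Berry--Esseen Theorem (\cite{feller}, Chapter XVI.5) states that
\begin{equation}\label{be}
\sup_{z\in\mathbb{R}}\bigg|\PP\big(Y-\EE Y\leq z\sqrt V\big)-\frac{1}{\sqrt{2\pi}}\int_{-\infty}^ze^{-w^2/2}dw\bigg|\ll V^{-3/2}\sum_p\EE|Y_p-\EE Y_p|^3.
\end{equation}

\noindent\textit{Notations from Discrepancy Theory.} Let $M=(M_{ij})$ be a real matrix. We denote by $\herdisc M$ the maximum, over all sets $S$ of columns, of $\min_{f:S\to\{-1,1\}}\max_i|\sum_{j\in S}M_{ij}f(j)|$. The \textit{factorization norm} $\gamma_2(M)$ is the minimum of $\max_j\|v_j\|$ over all families of Euclidean vectors with $\langle u_i,v_j\rangle=M_{ij}$ and $\|u_i\|\leq1$. It does not increase when we pass to a submatrix. The main theorem of \cite{mnt} states that, if $M$ has $m\geq2$ rows, then
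\begin{equation}\label{mntineq}
\frac{\gamma_2(M)}{\log m}\ll\herdisc M\ll\gamma_2(M)\sqrt{\log m}.
\end{equation}
The dual description of $\gamma_2$ (see \cite{lss}, and also \cite{mnt}) is
\begin{equation}\label{trace}
\gamma_2(M)=\max_{\|a\|\leq1,\ \|b\|\leq1}\big\|(a_iM_{ij}b_j)_{i,j}\big\|_{\mathrm{tr}},
\end{equation}
where $\|B\|_{\mathrm{tr}}$ is the sum of the singular values of $B$. This is also the maximum of $\sum_{i,j}B_{ij}Z_{ij}$ over the matrices $Z$ of operator norm $\|Z\|\leq1$. Maximizing over $b$ first, we rewrite (\ref{trace}) as
\begin{equation}\label{dual}
\gamma_2(M)^2=\max_{\|a\|\leq1,\ \|Z\|\leq1}\ \sum_j\bigg(\sum_ia_iM_{ij}Z_{ij}\bigg)^2.
\end{equation}

\begin{lemma}\label{reduction} Let $k\in\{1,\infty\}$, $N\geq3$, and let $D_{k,N}$ be the matrix $(\ind_{[d|n]})$, with rows $d$ and columns $n$ in $\NN_k\cap[1,N]$. Then
$$L^{-1}\gamma_2(D_{k,N})\ll H_k(N)\ll L^{3/2}\gamma_2(D_{k,N}).$$
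\end{lemma}
\begin{proof} Divisors of elements of $\NN_k$ lie in $\NN_k$. Therefore $H_k(N)=\herdisc M$, where $M$ has entries $\ind_{[d|n]}\ind_{[n\leq x]}$, its columns are the $n\in\NN_k\cap[1,N]$, and its rows are the pairs $(d,x)\in\NN_k\times\NN$ with $d,x\leq N$. There are at most $N^2$ rows, and $D_{k,N}$ is a submatrix of $M$. By (\ref{mntineq}), it is enough to show that $\gamma_2(M)\ll L\gamma_2(D_{k,N})$.

Consider the intervals $(r2^i,(r+1)2^i]$ contained in $(0,N]$, with integers $r,i\geq0$. For each integer $x\leq N$, the binary expansion of $x$ partitions $(0,x]$ into $O(L)$ of them. Let $u'_x$ be the indicator vector of this family, and let $v'_n$ be the indicator vector of the family of intervals that contain $n$. Then $\langle u'_x,v'_n\rangle=\ind_{[n\leq x]}$, and both vectors have norm $O(\sqrt L)$. If $(u_d),(v_n)$ is an optimal factorization of $D_{k,N}$, the vectors $u_d\otimes u'_x$ and $v_n\otimes v'_n$ factor $M$, and rescaling them gives the required bound.
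\end{proof}

\section{Estimating the local factors.}\label{factors}
By (\ref{local}), $G_J(x)=\gamma_2(T_J(x))^2$, where $T_J(x):=(\ind_{[i\leq j]}x^{j/2})_{0\leq i,j\leq J}$. In particular $G_J(x)$ is nondecreasing in $J$, and $G_0(x)=1$. Put
$$\theta(x):=0\quad(0<x\leq1/2),\qquad\theta(x):=\frac{4x-2}{4x-1}\quad(1/2\leq x<1).$$
\begin{lemma}\label{values} Let $0<x<1$. Then:\\
i) $1\leq G_J(x)\leq(1-x)^{-1}$ for all $J$.\\
ii) If $x^{J+1}\leq(1-x)G_J(x)$, then $G_\infty(x)=G_J(x)$.\\
iii) If $x\leq1/2$, then $G_1(x)=G_\infty(x)=1$. If $x\geq1/2$, then $G_1(x)=4x^2/(4x-1)$. Thus $G_1$ is continuously differentiable and $xG_1'(x)/G_1(x)=\theta(x)$.\\
iv) If $x\leq5/8$, then $G_\infty(x)=G_1(x)$.
\end{lemma}
\begin{proof} \textit{Proof of i)} Take the $u_i$ orthonormal and $v_j=u_0+\dots+u_j$. Then $x^j\|v_j\|^2=(j+1)x^j\leq1+x+\dots+x^j$.

\noindent\textit{Proof of ii)} Start with vectors satisfying (\ref{local}) with $G=G_J(x)$. Let $u_{J+1},u_{J+2},\dots$ be orthonormal and orthogonal to all of them, and set $v_{J+m}:=v_J+u_{J+1}+\dots+u_{J+m}$. The relations $\langle u_i,v_j\rangle=\ind_{[i\leq j]}$ continue to hold. Since $mx^{m-1}(1-x)\leq1-x^m$, for $m\geq1$ we have
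$$x^{J+m}\|v_{J+m}\|^2\leq x^mG+mx^{J+m}\leq\big(x^m+mx^{m-1}(1-x)\big)G\leq G.$$

\noindent\textit{Proof of iii)} The case $x\leq1/2$ is ii) with $J=0$. Let $x\geq1/2$. Take unit vectors $u_0,u_1$ with inner product $r=1-\frac1{2x}$, and put
$$v_0=\frac{u_0-ru_1}{1-r^2},\qquad v_1=\frac{u_0+u_1}{1+r}.$$
Then $\langle u_i,v_j\rangle=\ind_{[i\leq j]}$, and both $\|v_0\|^2=\frac{1}{1-r^2}$ and $x\|v_1\|^2=\frac{2x}{1+r}$ are equal to $\frac{4x^2}{4x-1}$.

For the reverse inequality use (\ref{trace}) with $b=(\sqrt{1-\theta},\sqrt\theta)$, where $\theta=\theta(x)$, and a unit vector $a$. For a $2\times2$ matrix $B$ we have $\|B\|_{\mathrm{tr}}^2=\sum B_{ij}^2+2|\det B|$. Hence
$$G_1(x)\geq x\theta+(1-\theta)a_0^2+2\sqrt{x\theta(1-\theta)}\,a_0a_1.$$
The maximum of the quadratic form in $a$ is the larger root of $\lambda^2-(1-\theta)\lambda-x\theta(1-\theta)$, which is $\frac{2x}{4x-1}$. Adding $x\theta$ gives $\frac{4x^2}{4x-1}$.

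\noindent\textit{Proof of iv)} For $x\geq1/2$, the condition in ii) with $J=1$ reads $4x-1\leq4(1-x)$, that is, $x\leq5/8$.
\end{proof}

\begin{definition} Let $J$ be finite. We call $(a,Z)$ an optimal pair for $(J,x)$ if it attains the maximum in $(\ref{dual})$ for $M=T_J(x)$. Its exponent is a random variable $X\in\{0,\dots,J\}$ with law
\begin{equation}\label{law}
\PP(X=j)=\frac{x^j}{G_J(x)}\bigg(\sum_{i\leq j}a_iZ_{ij}\bigg)^2.
\end{equation}
\end{definition}
\begin{lemma}\label{exponent} Let $X$ be the exponent of any optimal pair for $(J,x)$. Then:\\
i) $\PP(X=j)\leq x^j$ for all $j$.\\
ii) $\log G_J(x')\geq\log G_J(x)+\EE X\cdot\log(x'/x)$ for all $0<x'<1$.\\
iii) If $J=1$, then $\PP(X=1)=\theta(x)$.
\end{lemma}
\begin{proof} Each column of $Z$ has norm at most $1$, so i) follows from the Cauchy--Schwarz inequality and $G_J(x)\geq1$. Using the same pair $(a,Z)$ in (\ref{dual}) for $T_J(x')$, we get $G_J(x')\geq G_J(x)\,\EE(x'/x)^X$, and Jensen's inequality gives ii). By ii), $\EE X$ is the slope of a supporting line of $t\mapsto\log G_J(e^t)$ at $t=\log x$. For $J=1$ this function has derivative $\theta(x)$ there, by Lemma \ref{values} iii). This proves iii).
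\end{proof}

For $\sigma>0$ and $k\in\{1,\infty\}$ define
$$y=y(\sigma):=2^{1/\sigma},\qquad K_k(\sigma):=\sum_p\log G_k(p^{-\sigma}),\qquad K_*(\sigma):=\int_2^\infty\log G_1(t^{-\sigma})\frac{dt}{\log t}.$$
Only $p,t<y$ contribute. By Lemma \ref{exponent} ii), $\log G_J(e^t)$ is convex in $t$, and so is its supremum over $J$. Hence $K_1$, $K_\infty$ and $K_*$ are finite, convex and continuous on $(0,\infty)$.

For $2\leq t\leq y$ we have $t^{-\sigma}=e^h/2$, where $h=\sigma\log(y/t)\in[0,\log2]$. In these terms,
\begin{equation}\label{taylor}
\log G_1(t^{-\sigma})=2h-\log(2e^h-1)=h^2+O(h^3),\qquad\theta(t^{-\sigma})=\frac{2e^h-2}{2e^h-1}\asymp h.
\end{equation}
Note also that
\begin{equation}\label{large}
p^{-\sigma}\leq2^{-7/10}<5/8\qquad\mbox{for }p\geq y^{7/10}.
\end{equation}
\begin{lemma}\label{minimum} Let $K$ be any one of $K_1,K_\infty,K_*$. Then:\\
i) As $y\to\infty$, we have $0\leq K_\infty(\sigma)-K_1(\sigma)\ll y^{7/10}$ and $K(\sigma)\sim2(\log2)^2\,y/(\log y)^3$.\\
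ii) For large $L$, the function $\sigma L+K(\sigma)$ attains its infimum at a point where $y\asymp L\log L$, and
$$\min_{\sigma>0}\big(\sigma L+K(\sigma)\big)=\frac{L\log2}{\log L+\log\log L-\log(2e\log2)+o(1)}.$$
\end{lemma}
\begin{proof} By (\ref{large}) and Lemma \ref{values} iv), only the primes $p<y^{7/10}$ contribute to $K_\infty-K_1$. Each contributes at most $-\log(1-2^{-\sigma})\ll\log\log y$, by Lemma \ref{values} i). This gives the first part of i). The second part follows from it, (\ref{taylor}) and (\ref{pnt}), since $\sigma=\log2/\log y$.

For ii), let $\lambda_0:=\log L+\log\log L-\log(2\log2)$ and write $\log y=\lambda_0+t$. By i), uniformly for $|t|\leq1$,
$$\sigma L+K(\sigma)=\frac{L\log2}{\lambda_0}+\frac{L\log2}{\lambda_0^2}\big(e^t-t+o(1)\big).$$
The function $e^t-t$ has its strict minimum $1$ at $t=0$. For large $L$ the values at $t=\pm1$ therefore exceed the value at $t=0$, and by convexity in $\sigma$ the global minimum is attained with $|t|<1$. It equals $L\log2\,(\lambda_0^{-1}+(1+o(1))\lambda_0^{-2})=L\log2/(\lambda_0-1+o(1))$.
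\end{proof}

\section{Proofs of the main results}\label{proofs}
\subsection{(Theorems \ref{asymptotic} and \ref{euler})}
\begin{proof}[Proof of Theorem \ref{euler}] We have $1\leq H_k(N)\leq N$ and $1\leq E_k(N)\leq N$, so we may assume that $N$ is large. By Lemma \ref{reduction}, it suffices to prove that
\begin{equation}\label{goal}
L^{-1/2}E_k(N)\ll\gamma_2(D_{k,N})^2\leq E_k(N).
\end{equation}

\noindent\textit{The upper bound.} Fix $\sigma>0$. Let $J=1$ if $k=1$, and let $2^J\geq N$ if $k=\infty$. For each $p\leq N$ take vectors $u_{p,i},v_{p,j}$ satisfying (\ref{local}) with $x=p^{-\sigma}$ and $G=G_k(p^{-\sigma})$. For $d=\prod p^{i_p}$ and $n=\prod p^{j_p}$ in $\NN_k\cap[1,N]$, put $u_d=\bigotimes_pu_{p,i_p}$ and $v_n=\bigotimes_pv_{p,j_p}$. Then $\langle u_d,v_n\rangle=\ind_{[d|n]}$, $\|u_d\|\leq1$ and $\|v_n\|^2\leq n^\sigma e^{K_k(\sigma)}\leq N^\sigma e^{K_k(\sigma)}$. Now take the infimum over $\sigma$.

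\medskip
\noindent\textit{The lower bound.} From now on $\sigma$ is the minimizer given by Lemma \ref{minimum} ii) for $K_k$. Thus
$$E_k(N)=N^\sigma e^{K_k(\sigma)},\qquad y=2^{1/\sigma}\asymp L\log L.$$
We choose an integer $J_p$ for each $p\leq2y$. If $k=1$ or $p\geq y^{7/10}$, let $J_p=1$. Otherwise, take $J_p$ so large that $x^{J_p+1}<1-x$ at $x=p^{-\sigma}$. By (\ref{large}) and Lemma \ref{values},
\begin{equation}\label{finite}
K_k(\sigma')=\sum_{p\leq2y}\log G_{J_p}(p^{-\sigma'})\qquad\mbox{for all }\sigma'\mbox{ in a neighborhood of }\sigma.
\end{equation}
By a \textit{system at $\sigma'$} we mean a choice, for each $p\leq2y$, of an optimal pair $(a_p,Z_p)$ for $(J_p,p^{-\sigma'})$. Given a system, we take the exponents $X_p$ of these pairs to be independent and define the random integer
$$\nn:=\prod_{p\leq2y}p^{X_p}\in\NN_k.$$
For a system at $\sigma$, put $Y_p:=\sigma X_p\log p$ and $Y:=\sum_pY_p=\sigma\log\nn$.

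\begin{claim}\label{tensor} For every system at $\sigma$ and every $B>0$,
$$\gamma_2(D_{k,N})^2\geq e^{-B}E_k(N)\,\PP(\sigma L-B<Y\leq\sigma L).$$
\end{claim}
\noindent\textit{Proof of the claim.} Let $a=\bigotimes_pa_p$ and $Z=\bigotimes_pZ_p$, indexed by the divisors of $Q:=\prod_pp^{J_p}\in\NN_k$. Then $\|a\|\leq1$ and $\|Z\|\leq1$. Multiplying the identities (\ref{law}) and using (\ref{finite}), we obtain for each $n|Q$
$$\bigg(\sum_{d|n}a_dZ_{dn}\bigg)^2=e^{K_k(\sigma)}n^\sigma\,\PP(\nn=n).$$
Restrict $a$ and $Z$ to the divisors of $Q$ that are at most $N$. This does not increase their norms, and it does not change the left side when $n\leq N$. Applying (\ref{dual}) to the corresponding submatrix of $D_{k,N}$, we get
$$\gamma_2(D_{k,N})^2\geq e^{K_k(\sigma)}\,\EE\big(\nn^\sigma\ind_{[\nn\leq N]}\big)=E_k(N)\,\EE\big(e^{Y-\sigma L}\ind_{[Y\leq\sigma L]}\big),$$
which implies the claim.

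\begin{claim}\label{moments} Uniformly over the systems at $\sigma$, we have $0\leq\EE Y_p\ll\log y$ for every $p$, and
$$V:=\VV Y\asymp\frac{y}{(\log y)^2},\qquad\sum_p\EE|Y_p-\EE Y_p|^3\ll V.$$
\end{claim}
\noindent\textit{Proof of the claim.} If $p>y$, then $X_p=0$ almost surely, by Lemma \ref{exponent} iii). If $y^{7/10}\leq p\leq y$, the same lemma shows that $X_p$ is a Bernoulli variable with mean $\theta(p^{-\sigma})\leq\theta(5/8)=1/3$. In this range $\frac7{10}\log2\leq\sigma\log p\leq\log2$. By (\ref{taylor}),
$$\VV Y_p\asymp\sigma\log(y/p),\qquad\EE|Y_p-\EE Y_p|^3\leq\VV Y_p,\qquad\EE Y_p\leq1.$$
By (\ref{pnt}) with $m=1$, the sum of these variances is $\asymp y/(\log y)^2$.

Finally let $p<y^{7/10}$ and $t=\sigma\log p$, so that $1/\log y\ll t\leq\log2$. By Lemma \ref{exponent} i), for $m=1,2,3$,
$$\EE Y_p^m\leq\sum_{j\geq1}(jt)^me^{-jt}\ll\frac1t\ll\log y.$$
Hence these primes contribute $O(y^{7/10}\log y)$ both to $V$ and to the sum of third moments. The claim follows.

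\begin{claim}\label{center} There is a system at $\sigma$ with $|\EE Y-\sigma L|\ll\log y$.
\end{claim}
\noindent\textit{Proof of the claim.} Take any system at a point $\sigma'\neq\sigma$ where (\ref{finite}) holds. Summing Lemma \ref{exponent} ii) over $p$ gives $K_k(\sigma)\geq K_k(\sigma')+(\sigma'-\sigma)\EE\log\nn$. Since $\sigma$ is a minimizer, we also have $K_k(\sigma)\leq K_k(\sigma')+(\sigma'-\sigma)L$. Therefore $\EE\log\nn\leq L$ if $\sigma'>\sigma$, and $\EE\log\nn\geq L$ if $\sigma'<\sigma$.

Let $\sigma'$ tend to $\sigma$ from each side. The pairs $(a_p,Z_p)$ range over compact sets and the functions $G_{J_p}$ are continuous, so along subsequences they converge to optimal pairs at $\sigma$, and the laws (\ref{law}) converge too. We obtain two systems at $\sigma$, one with $\EE Y\leq\sigma L$ and one with $\EE Y\geq\sigma L$. Pass from the first to the second by replacing the pairs one prime at a time. Every intermediate choice is a system at $\sigma$, and by Claim \ref{moments} each step changes $\EE Y$ by $O(\log y)$. One of these systems satisfies the claim.

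\medskip
\noindent\textit{End of the proof.} Fix the system of Claim \ref{center}, and observe that $\EE Y-\sigma L=o(\sqrt V)$. By Claim \ref{moments}, the left side of (\ref{be}) is at most $CV^{-1/2}$ for an absolute constant $C$. Take $B=6(C+1)$. For large $N$,
$$\PP(\sigma L-B<Y\leq\sigma L)\geq\bigg(\frac{B}{\sqrt{2\pi}}-2C+o(1)\bigg)V^{-1/2}\geq V^{-1/2}.$$
Since $V\asymp L/\log L$, Claim \ref{tensor} gives the lower bound in (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}] Let $\Psi_k(L):=\log E_k(N)=\inf_\sigma(\sigma L+K_k(\sigma))$. Theorem \ref{euler} gives
\begin{equation}\label{logs}
2\log H_k(N)=\Psi_k(L)+O(\log L).
\end{equation}
Now apply Lemma \ref{minimum} ii). The error in (\ref{logs}) is $o(L/(\log L)^2)$, so it is absorbed by the term $o(1)$ in the denominator.
\end{proof}

\subsection{(Theorem \ref{riemann})}
\begin{proof}[Proof of Theorem \ref{riemann}] Evaluating at the minimizer for $K_1$ and using Lemma \ref{minimum}, we get $0\leq\Psi_\infty(L)-\Psi_1(L)\ll(L\log L)^{7/10}$. By (\ref{logs}), the last assertion of the theorem follows from the first. Also by (\ref{logs}), condition (\ref{criterion}) is equivalent to
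\begin{equation}\label{legendre}
\Psi_1(L)-\Phi(L)\ll L^{\vartheta+\epsilon}\qquad\mbox{for every }\epsilon>0.
\end{equation}
\begin{claim}\label{transfer} Condition $(\ref{legendre})$ holds if and only if $K_1(\sigma)-K_*(\sigma)\ll y^{\vartheta+\epsilon}$ as $y\to\infty$, for every $\epsilon>0$.
\end{claim}
\noindent\textit{Proof of the claim.} The infima defining $\Psi_1(L)$ and $\Phi(L)$ are both attained where $y\asymp L\log L$. So the bound for $K_1-K_*$ implies (\ref{legendre}). Conversely, given a small $\sigma$, put
$$L_1:=-K_1'(\sigma)=\sum_{p\leq y}\theta(p^{-\sigma})\log p,\qquad L_*:=-K_*'(\sigma)=\int_2^y\theta(t^{-\sigma})\,dt.$$
By (\ref{taylor}) and (\ref{pnt}), both numbers are $\asymp y/\log y$. By convexity, $\Psi_1(L_1)=\sigma L_1+K_1(\sigma)$ and $\Phi(L_*)=\sigma L_*+K_*(\sigma)$. By definition, $\Phi(L_1)\leq\sigma L_1+K_*(\sigma)$ and $\Psi_1(L_*)\leq\sigma L_*+K_1(\sigma)$. Therefore
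$$\Psi_1(L_*)-\Phi(L_*)\leq K_1(\sigma)-K_*(\sigma)\leq\Psi_1(L_1)-\Phi(L_1),$$
and the claim is proved.

\medskip
Let $g(v):=\log\big(4^{1-v}/(2^{2-v}-1)\big)$. This function is smooth and decreasing on $[0,1]$, and it equals $\log G_1(2^{-v})$ for $0<v\leq1$. By (\ref{taylor}), $g(1)=g'(1)=0$ and $g''(1)=2(\log2)^2$. For $y\geq2$,
$$K_1(\sigma)-K_*(\sigma)=\sum_{p\leq y}g\bigg(\frac{\log p}{\log y}\bigg)-\int_2^yg\bigg(\frac{\log t}{\log y}\bigg)\frac{dt}{\log t}.$$
If $\zeta(s)\neq0$ for $Re(s)>\vartheta$, then $\pi(t)-\int_2^t\frac{du}{\log u}\ll t^{\vartheta+\epsilon}$ (\cite{ingham}, Theorem 30), and partial summation bounds the right side by $O(y^{\vartheta+\epsilon})$. The converse implication is Lemma \ref{tauber}. In view of Claim \ref{transfer}, the theorem follows.
\end{proof}

\section{Concluding Remarks}\label{remarks}
\noindent\textit{Infinite sets.}

The set that attains $H(N)$ depends on $N$. To compare with the original formulation of Erd\H{o}s, for $A\subset\NN$ and $f:A\to\{-1,1\}$ let
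$$S_{A,f}(N):=\max_{d\in\NN,\ x\leq N}\bigg|\sum_{\substack{n\in A,\ n\leq x\\ d|n}}f(n)\bigg|.$$
\begin{proposition}\label{infinite} Every $A\subset\NN$ has a coloring $f$ with $S_{A,f}(N)\ll E_\infty(N)^{1/2}(\log N)^{5/2}$ for all $N\geq3$. There is a set $A\subset\NN$ such that $S_{A,f}(N)\gg E_\infty(N)^{1/2}(\log N)^{-9/4}$ for every $f$ and all $N\geq4$.
\end{proposition}
\begin{proof} The infimum defining $E_\infty$ may be restricted to $\sigma\leq1$, because the product equals $1$ for $\sigma\geq1$. Hence $E_\infty(N)\leq E_\infty(2N)\leq2E_\infty(N)$. Let $B_i:=\NN\cap(2^{i-1},2^i]$ for $i\geq0$. Coloring each $A\cap B_i$ optimally gives $S_{A,f}(N)\ll H(2N)\log N$, and Theorem \ref{euler} gives the first statement.

For the second, choose $A_i\subset B_i$ with the largest possible discrepancy $h_i$, and let $A=\bigcup_iA_i$. Coloring block by block shows that $H(2^j)\leq h_0+\dots+h_j$. A sum over the elements of $A_i$ in a homogeneous progression is the difference of two such sums over $A$, with endpoints at most $2^i$. Thus, if $2^j\leq N<2^{j+1}$,
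$$S_{A,f}(N)\geq\frac12\max_{i\leq j}h_i\geq\frac{H(2^j)}{2(j+1)},$$
and we apply Theorem \ref{euler} again.
\end{proof}

\noindent\textit{The shape of the random integer.}

The lower bound in (\ref{known}) corresponds to taking the unweighted factor $G_1(1^-)=4/3$ at each of the first $(1+o(1))L/\log L$ primes. The integer $\nn$ of Section \ref{proofs} has, on average, about the same number of prime factors. They are drawn from the longer range $p\leq y\asymp L\log L$, where a prime near $y/2$ occurs with probability only $\asymp1/\log L$. The smaller bias is what raises $4/3$ to $2$, and the longer range accounts for the term $\log\log\log N$ in Theorem \ref{asymptotic}.

\medskip
\noindent\textit{What remains open.}

We have not determined the exact power of $\log N$ in Theorem \ref{euler}. Our results concern the worst set $A$, and they give no new information on the growth of $\disc(\{1,\dots,N\})$.

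\appendix
\section{}
\begin{lemma}\label{tauber} Let $1/2\leq\vartheta<1$, and let $g\in C^3[0,1]$ satisfy $g(1)=g'(1)=0\neq g''(1)$. Assume that for every $\epsilon>0$, as $y\to\infty$,
$$\sum_{p\leq y}g\bigg(\frac{\log p}{\log y}\bigg)-\int_2^yg\bigg(\frac{\log t}{\log y}\bigg)\frac{dt}{\log t}\ll y^{\vartheta+\epsilon}.$$
Then $\zeta(s)\neq0$ for $Re(s)>\vartheta$.
\end{lemma}
\begin{proof} Let $\nu$ be the signed measure $\sum_p\delta_{\log p}-e^v\,dv/v$ on $[\log2,\infty)$. With $\lambda=\log y$, the expression in the hypothesis is $\Delta(\lambda):=\int_{[0,\lambda]}g(v/\lambda)\,d\nu(v)$. Define the continuous function
$$R(\lambda):=\frac12\int_{[0,\lambda]}(\lambda-v)^2\,d\nu(v).$$
Taylor's formula at $v=\lambda$ gives
$$g(v/\lambda)=\frac{g''(1)}{2\lambda^2}(\lambda-v)^2-\frac{1}{2\lambda^3}\int_v^\lambda g'''(w/\lambda)(w-v)^2\,dw.$$
Integrating against $\nu$ and using Fubini's Theorem, we obtain
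$$g''(1)R(\lambda)=\lambda^2\Delta(\lambda)+\frac1\lambda\int_0^\lambda g'''(w/\lambda)R(w)\,dw.$$
Fix $\beta>\vartheta$ and let $m(\lambda):=\max_{0\leq w\leq\lambda}|R(w)|e^{-\beta w}$. By the hypothesis, there are $C$ and $\lambda_1$ such that for all $\lambda\geq\lambda_1$
$$|R(\lambda)|e^{-\beta\lambda}\leq C+\frac{C}{\lambda}m(\lambda)\leq C+\frac12m(\lambda).$$
Hence $m(\lambda)\leq\max\{m(\lambda_1),2C\}$ for all $\lambda$. Since $\beta>\vartheta$ was arbitrary, the function
$$F(s):=s^3\int_0^\infty R(\lambda)e^{-s\lambda}\,d\lambda$$
is analytic for $Re(s)>\vartheta$. For $Re(s)>1$ we have $F(s)=\int e^{-sv}d\nu(v)$, and so
$$F'(s)=-\sum_p\frac{\log p}{p^s}+\frac{2^{1-s}}{s-1}=\frac{\zeta'(s)}{\zeta(s)}+\sum_p\sum_{j\geq2}\frac{\log p}{p^{js}}+\frac{2^{1-s}}{s-1}.$$
The double sum is analytic for $Re(s)>1/2$. Therefore the only pole of $\zeta'/\zeta$ in the half plane $Re(s)>\vartheta$ is $s=1$.
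\end{proof}

\end{document}
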